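# The Domain of Convergence of Spectral Submanifolds and the Prediction of Isolas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spectral submanifolds (SSMs) are computed as power series whose domain of convergence is generally unknown. We determine this domain for a lightly damped mode of a multi-degree-of-freedom mechanical system with nonlinear damping. As the decay rate of the mode tends to zero, the SSM continues analytically to the set of complex amplitudes that the averaged equation carries to zero throughout a sector of complex time. For all but a vanishing fraction of polynomial nonlinearities, singularities accumulate on the whole boundary of this set. For a fixed nonlinearity we obtain a closed formula for the radius of convergence: it is between $1/\sqrt2$ and $1$ times the amplitude at which cubic theory predicts an isola. Isolas therefore lie on or outside the limiting circle of convergence, and strictly outside it if another mode remains damped. Suitably truncated series nevertheless locate them with an exponentially small error.

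## 1 Introduction

The forced response curve of a nonlinear structure can contain closed branches, called *isolas*, that are detached from the main branch. Continuation from the linear response misses them, yet they can carry large stable oscillations. Nonlinear damping is one of their main causes [2].

Ponsioen, Pedergnana and Haller [1] proposed to predict isolas from the dynamics $\dot\rho=a(\rho)$, $\dot\theta=b(\rho)$ on a two-dimensional SSM [3, 4]. Their criterion requires a *non-spurious* zero of $a$: a zero of the Taylor polynomials that converges, as the order grows, to a zero inside the disc of convergence. They identified the persistence of such zeros as an essential question and tested it numerically up to order 50. Cenedese and Haller [5] later gave a leading-order isola criterion based on conservative periodic orbits. It bypasses the SSM series and leaves this question open.

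The answer depends on where SSM expansions converge, which matters for every use of them. Kaszás and Haller [6] describe the unknown domain of convergence as a general limitation of manifold-based reduction, and use Padé approximants to reach beyond it. Lamarque et al. [7] give upper bounds for the validity of normal forms, and Stoychev and Römer [8] exhibit parametrizations that fail. De la Llave and Kogelbauer [9] obtain a damping-independent domain for weakly dissipative perturbations of conservative systems, without locating its boundary. King et al. [10] compute the radius in a three-dimensional model with a linear transverse equation, of the kind studied by van Strien [11]. Near saddle-node bifurcations, invariant manifolds have been constructed on spiraling complex domains [13, 14], and the analytic weak-stable manifold has been analyzed in the plane [12]. To our knowledge, the domain of convergence has not been determined for any general class of nonlinear mechanical systems.

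We determine it here in the limit of light damping of the mode. Theorems 3.1 and 3.2 identify the maximal domain of analytic continuation. It depends only on the averaged amplitude equation and on one angle read off from the linear spectrum. Theorems 4.1 and 4.2 give the radius of convergence and show that the zeros associated with isolas typically fail the test of [1]. Theorem 4.3 explains why the predictions of [1] are nevertheless accurate.

The proofs draw on several known ideas. Integration along complex-time trajectories comes from the theories of delayed stability loss and unfolded singularities [13–15, 19]. The formation of singularities where exponentially small terms become large was studied by Costin and Costin [16]. Passing from one example to most members of a family by potential theory goes back to Ilyashenko [17] and Pérez-Marco [18]. We use that idea to obtain the exact radius of a convergent series, by constructing complex mechanical systems that attain an a priori bound.

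## 2 System set-up

We study $n\ge2$ oscillators with modal linear damping,

$$\ddot y_J+c_J\dot y_J+k_Jy_J+g_J(y,\dot y)=\varepsilon f_J\cos\Omega t,\qquad J=1,\dots,n. \tag{2.1}$$

The $g_J$ are real polynomials with terms of degrees $2,\dots,d$. The small parameter is the decay rate $\delta>0$ of the first mode:

$$\lambda_{1,2}=-\delta\pm i\omega,\qquad \omega>0\ \text{fixed}.$$

The eigenvalues $\lambda_{2J-1},\lambda_{2J}$ of each other mode are distinct and continuous for $\delta\ge0$, with negative real parts for $\delta>0$. These modes may or may not remain damped at $\delta=0$.

Put $y_J=q_{2J-1}+q_{2J}$ and $\dot y_J=\lambda_{2J-1}q_{2J-1}+\lambda_{2J}q_{2J}$. For $\varepsilon=0$ we get

$$\dot q=\Lambda q+G(q),\qquad G=(F_1,-F_1,\dots,F_n,-F_n),\qquad F_J=\frac{g_J}{\lambda_{2J}-\lambda_{2J-1}}, \tag{2.2}$$

where $\Lambda=\operatorname{diag}(\lambda_j)$. We write $G=\sum_{k=2}^d\delta^{e_k}G_k$, with $G_k$ homogeneous of degree $k$ and independent of $\delta$. Two scalings are treated together.

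- **(I) Fixed nonlinearity**, with amplitudes measured in units of $\sqrt\delta$. Then $e_k=(k-1)/2$.
- **(II) Weak nonlinearity**, with $e_k=1$ for all $k$. This allows several isolas.

The coefficients of the $G_k$ are our parameters. We consider either the *general class* of all nonlinearities of the form (2.2), or the *odd class*, in which only odd $k$ occur. Set $\mathcal M=\mathbb Z$ in the first case and $\mathcal M=2\mathbb Z+1$ in the second. In the proofs we also allow complex $g_J$.

We assume the non-resonance condition

$$\operatorname{Im}\lambda_j\neq m\omega\qquad\text{at }\delta=0,\quad j\ge3,\ m\in\mathcal M, \tag{2.3}$$

and define the *damping angle* $\vartheta\in[0,\pi/2)$ by

$$\tan\vartheta=\max_{j\ge3,\ m\in\mathcal M}\ \frac{|\operatorname{Re}\lambda_j|}{|\operatorname{Im}\lambda_j-m\omega|}\bigg|_{\delta=0}. \tag{2.4}$$

Let $m_*$ be the least $|m|$ at which the maximum is attained. The sharpness results require

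$$d\ge\max(3,\,m_*+2). \tag{2.5}$$

If all modes become undamped as $\delta\to0$, then $\vartheta=0$ and (2.5) only says that $d\ge3$.

## 3 Spectral submanifolds and their domain of analyticity

As in [1], we parametrize the SSM of the first mode by $W(s)=(s_1,s_2,0,\dots,0)+O(|s|^2)$, with reduced dynamics

$$\dot s_j=(\lambda_j+\delta\Gamma_j(u))\,s_j,\qquad j=1,2,\qquad u=s_1s_2,\qquad \Gamma_j(0)=0 .$$

If $\mathcal R$ denotes differentiation along this vector field, the invariance equation is

$$\mathcal RW=\Lambda W+G(W). \tag{3.1}$$

We require that $W_1-s_1$ contain no monomial $s_1u^l$ and that $W_2-s_2$ contain no monomial $s_2u^l$. In the odd class, $W$ is odd. By (2.3), these conditions determine the formal series $W,\Gamma_1,\Gamma_2$ uniquely for small $\delta$.

With $s_{1,2}=\rho e^{\pm i\theta}$, the reduced dynamics become $\dot\rho=a(\rho)$ and $\dot\theta=b(\rho)$. It is convenient to work with $u=\rho^2$:

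$$\dot u=\delta A(u),\qquad A(u)=u\,(-2+\Gamma_1+\Gamma_2),\qquad 2\rho\,a(\rho)=\delta A(\rho^2). \tag{3.2}$$

As $\delta\to0$, the series $A$ converges coefficientwise to a real polynomial $P(u)=-2u+\cdots$, given in Appendix B. This yields the usual averaged amplitude equation

$$du/d\tau=P(u). \tag{3.3}$$

We assume $\deg P\ge2$, so that the mode has nonlinear damping.

**Definition.** Let $S_\vartheta=\{0\}\cup\{\tau:|\arg\tau|\le\vartheta\}$. The *sectorial basin* $H\subset\mathbb C$ is the set of initial values whose solution of (3.3) continues holomorphically over $S_\vartheta$ and tends to zero as $\tau\to\infty$ in $S_\vartheta$.

For $\vartheta=0$ this is the ordinary basin of attraction in the complex plane. In general, $H$ is a simply connected domain that contains no zero of $P$ other than $0$ (Lemma A.1).

Fix $P$. Each of its nonlinear coefficients can be prescribed by solving for one coefficient of $F_1$. The remaining coefficients $p\in\mathbb R^N$ parametrize all systems with averaged equation (3.3).

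**Theorem 3.1.** *Every compact subset of $H$ lies in a simply connected domain $H'\ni0$ with the following property. For every sufficiently large $r$ and all small $\delta$, the functions $\Gamma_j$ and $A$ continue holomorphically to $H'$, and $W$ continues holomorphically to*

$$\{|s_1|<r,\ |s_2|<r,\ s_1s_2\in H'\}.$$

*On these sets, $A\to P$ uniformly and $W=(s_1,s_2,0,\dots,0)+O(\delta^{1/2})$. The continuations are holomorphic in $p$. The threshold for $\delta$ and the estimates are uniform for $p$ in bounded subsets of $\mathbb C^N$.*

*Proof.* See Appendix B. ∎

For the converse we impose one condition on $P$:

$$\text{no real-time orbit of }\ u'=e^{\pm i\vartheta}P(u)\ \text{ blows up in both time directions.} \tag{3.4}$$

It holds whenever all zeros of $P$ are real, and so always in scaling (I). For any $P$, it holds for all but finitely many $\vartheta$ (Appendix A).

**Theorem 3.2.** *Assume (2.5) and (3.4). For $u_0\in H$, let $r_\delta(u_0,p)$ be the radius of convergence of the Taylor series of $A$ at $u_0$. Then, for every bounded measurable set $\mathcal P\subset\mathbb R^N$,*

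$$\lim_{\delta\to0}\int_{\mathcal P}\left|\log\frac{r_\delta(u_0,p)}{\operatorname{dist}(u_0,\partial H)}\right|dp=0 .$$

*Proof.* See Appendix C. ∎

We say that a property holds *typically* if, in every bounded set of parameters, the measure of the exceptions tends to zero with $\delta$. Taking $u_0$ close to $\partial H$ shows that any given neighborhood of a boundary point typically contains a singularity of $A$. Thus $H$ is the largest $\delta$-independent domain of continuation. The obstruction is also present when the SSM is written as a graph over its spectral subspace (Remark C.4).

## 4 Consequences for the prediction of isolas

The positive simple zeros of $P$ are the squared amplitudes at which isolas appear under weak forcing (Theorem 4.3). Define

$$\rho_c=\operatorname{dist}(0,\partial H)^{1/2},\qquad \rho_{\min}=\min\{|u|^{1/2}:P(u)=0,\ u\ne0\}.$$

The radius of convergence of $W$ will mean the largest $r$ for which $W$ converges on $|s_1|,|s_2|<r$.

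**Theorem 4.1.** *Assume (2.5) and (3.4), and let $0<\eta<1$.*

*(i) Typically, the radii of convergence of $a$ and $W$ are both within $\eta$ of $\rho_c$. Moreover $\rho_c\le\rho_{\min}$.*

*(ii) Typically, $a$ has no nontrivial zero of modulus at most $1-\eta$ times its radius of convergence.*

*(iii) If $\vartheta>0$, then $\overline H$ contains no nontrivial zero of $P$, so $\rho_c<\rho_{\min}$. In this case $a$ typically has no positive zero anywhere in its disc of convergence.*

*Proof.* See Appendix D. ∎

By (ii), no nontrivial zero stays away from the circle of convergence as $\delta\to0$. By (iii), if any other mode remains damped, the non-spurious zeros required in [1] typically do not exist.

### 4.1 A closed formula for the radius of convergence

For a fixed nonlinearity, we return to unscaled amplitudes and write $a(\rho)=\operatorname{Re}\lambda_1\,\rho+\operatorname{Re}\gamma_1\,\rho^3+\cdots$. Put

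$$\rho_1=\sqrt{\left|\frac{\operatorname{Re}\lambda_1}{\operatorname{Re}\gamma_1}\right|},\qquad \kappa(\vartheta)=\Big(\sup_{t\ge0}\big|1-\exp(-te^{i\vartheta})\big|\Big)^{-1/2}.$$

When $\operatorname{Re}\gamma_1>0$, the number $\rho_1$ is the isola amplitude predicted in [1].

**Theorem 4.2.** *Assume (2.5), let all coefficients of the nonlinearity vary, and let $R_\delta$ be the radius of convergence of $a$ or of $W$. For every $\eta>0$, typically*

$$\left|R_\delta/\rho_1-\kappa(\vartheta)\right|<\eta .$$

*Here $\kappa(0)=1$, while $1/\sqrt2<\kappa(\vartheta)<1$ for $\vartheta>0$, and $\kappa(\vartheta)\to1/\sqrt2$ as $\vartheta\to\pi/2$.*

*Proof.* See Appendix D. ∎

The formula holds for either sign of $\operatorname{Re}\gamma_1$. If $\operatorname{Re}\gamma_1<0$, the positive $u$-axis lies in $H$, so analytic continuation reaches physical amplitudes far outside the disc. If $\operatorname{Re}\gamma_1>0$ and $\vartheta>0$, the boundary of $H$ separates the isola from the origin.

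### 4.2 Prediction from truncated series

Let $a_M$ and $b_M$ come from the reduced dynamics truncated at order $2M+1$. The next result holds for every system in either scaling, with $\varepsilon$ measured in the scaled variables. It is an exponential estimate of the type known from [20, 21]. Its last part follows the classical theory of forced limit cycles [22].

**Theorem 4.3.** *Let $\rho_0>0$ satisfy $P(\rho_0^2)=0\neq P'(\rho_0^2)$, and suppose that $\lambda_j\notin i\omega\mathbb Z$ at $\delta=0$ for $j\ge3$. For every $r>2\rho_0$ there are $c,C>0$ such that the following hold for small $\delta$ and $d\le2M+1\le c/\delta$.*

*(i) As $\delta\to0$, $2\rho\,a_M(\rho)/\delta\to P(\rho^2)$ uniformly in $M$ and in $|\rho|\le r$. In particular, $a_M$ has a unique zero $\rho_M$ near $\rho_0$.*

*(ii) The unforced system has a periodic orbit whose frequency $\Omega_\delta$ and first Fourier amplitude $\rho_\delta$ in $q_1$ satisfy*

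$$|\rho_M-\rho_\delta|+\delta^{-1}|b_M(\rho_M)-\Omega_\delta|\le C\,(2\rho_0/r)^{2M}.$$

*(iii) For $0<\varepsilon\le c\delta$, the set of $2\pi/\Omega$-periodic responses has an isola within distance $C\varepsilon/\delta$ of this orbit.*

*Proof.* See Appendix E. ∎

At the largest admissible order, the error is $O(e^{-c'/\delta})$ for some $c'>0$. By (i), the ring of spurious roots stays outside any prescribed disc until the order is comparable to $1/\delta$. Root plots at lower orders therefore suggest a disc of convergence that is too large.

## 5 Examples

Our sharpness results are asymptotic and concern typical coefficients. They describe the classes to which the examples of [1] belong, and do not decide individual parameter values.

### 5.1 The modified Shaw–Pierre example

The two-mass system of [1] has

$$\lambda_1\approx-0.015+1.732i,\qquad \lambda_3\approx-0.067+2.999i,\qquad \operatorname{Re}\gamma_1=1.35,$$

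so $\rho_1\approx0.105$. Letting both linear dampers tend to zero gives $\vartheta=0$. For typical cubic nonlinearities, the radius of convergence is then asymptotic to $\rho_1$ itself. The root plots in [1] stop at order 50, whereas $\omega/\delta\approx115$.

With an additional quintic damper, scaling (II) can give

$$P(u)=-2u(1-u/u_1)(1-u/u_2),\qquad 0<u_1<u_2 .$$

The two isola amplitudes reported in [1] are $0.13$ and $0.17$. Condition (3.4) holds, and $\rho_c\le\sqrt{u_1}$. The outer isola is therefore typically outside the disc of convergence even for $\vartheta=0$. Theorem 4.3 applies to both isolas.

### 5.2 Discretized beams

Stiffness-proportional damping makes the high modes of a finite element model overdamped. Hold the higher modes fixed as $\delta\to0$, and take an odd nonlinearity. A real eigenvalue $\lambda_j$ gives $\tan\vartheta\ge|\lambda_j|/\omega$. If such an eigenvalue attains the maximum in (2.4), then $m_*=1$ and Theorem 4.2 applies to cubic nonlinearities.

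| $\tan\vartheta$ | 0 | 1 | 10 | 100 |
|---|---|---|---|---|
| $\kappa$ | 1 | 0.967 | 0.759 | 0.713 |

Strongly damped modes can thus reduce the radius of convergence by almost 30%.

## 6 Conclusion

For a lightly damped mode with nonlinear damping, the limiting domain of analyticity of the SSM is typically the sectorial basin of the averaged amplitude equation. A basin contains only one equilibrium, so the zeros that generate isolas cannot lie inside it. The SSM series predicts isolas as an asymptotic series, with exponential accuracy at an order proportional to $1/\delta$.

We have not treated resonances that violate (2.3), which include overdamped modes outside the odd class, or sharpness for degrees below (2.5). Fixed conservative nonlinearities with purely linear damping, the setting of [9], are also outside our scope, because $P$ is then linear when all the damping tends to zero.

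## Appendix A. Geometry of the sectorial basin

Let $\deg P=\ell+1$, and let $\varphi_t$ be the flow of (3.3). Near infinity, $\int_\infty^u du/P=\chi(u)^\ell$ for a local coordinate $\chi$. A solution that blows up at time $\tau_*$ therefore continues analytically around $\tau_*$, with

$$u(\tau)=c_*(\tau-\tau_*)^{-1/\ell}\big(1+O(|\tau-\tau_*|^{1/\ell})\big),\qquad c_*\ne0. \tag{A.1}$$

Exactly $\ell$ real-time orbits blow up in backward time.

An orbit that violates (3.4), together with $\infty$, is a Jordan curve on the sphere. If its duration is $T>0$, then $Te^{\pm i\vartheta}$ equals $\pm2\pi i$ times a sum of residues of $1/P$. This leaves finitely many values of $\vartheta$, and none if the zeros of $P$ are real.

Since $P'(0)=-2$, there is a germ $\Psi(\zeta)=\zeta+O(\zeta^2)$ such that $U(\tau)=\Psi(e^{-2\tau})$ solves (3.3) for large $\operatorname{Re}\tau$. Continue $U$ to the left along horizontal lines. Lines that differ modulo $i\pi$ give different orbits. Hence $U$ is holomorphic on the plane minus slits $\tau_k-[0,\infty)$, and blows up at the *tips* $\tau_k$. The tips form an $i\pi$-periodic set with at most $\ell$ points per period.

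The continued map $\Psi$ sends a star-shaped domain bijectively onto the real-time basin of $0$. There is at least one tip, since otherwise $\Psi$ would be entire and injective, and $P$ would be linear. Put

$$\mathcal T=\mathbb C\setminus\bigcup_k(\tau_k-S_\vartheta).$$

**Lemma A.1.** *(i) $H=\{0\}\cup U(\mathcal T)$. It is a simply connected domain containing no nontrivial zero of $P$.*

*(ii) Every compact subset of $H$ lies in a simply connected domain $H'\ni0$, with compact closure in $H$, such that $\varphi_t(H')\subset H'$ for all $t\in S_{\vartheta'}$ and some $\vartheta'\in(\vartheta,\pi/2)$.*

*Proof.* If $\tau\in\mathcal T$, then $\tau+S_\vartheta\subset\mathcal T$, so $U(\tau)\in H$. Conversely, each nonzero point of $H$ is some $U(\tau)$. If $\tau+S_\vartheta$ contained a tip, the solution would blow up as that tip is approached from the right. Hence $\tau\in\mathcal T$. The set $\{0\}\cup e^{-2\mathcal T}$ is star-shaped, and an equilibrium $u\ne0$ does not tend to $0$. This proves (i).

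For (ii), replace $\tau_k-S_\vartheta$ by $\tau_k+\eta-S_{\vartheta'}$. The resulting domains exhaust $H$ as $\eta\downarrow0$ and $\vartheta'\downarrow\vartheta$. ∎

The boundary of $\mathcal T$ consists of straight *edges*. For $\vartheta>0$ these are the maximal segments of a periodic zigzag. For $\vartheta=0$ they are the two banks of each slit. Every edge starts at a tip $\tau_k$ near which

$$\mathcal T=\{|\arg(\tau-\tau_k)|<\pi-\vartheta\}.$$

We call the edge *lower* or *upper* according as $\arg(\tau-\tau_k)=-(\pi-\vartheta)$ or $\pi-\vartheta$ on it. By (A.1), $U$ continues across the edge near its tip. By (3.4), it cannot blow up again along the edge, so it continues across the whole open edge.

**Lemma A.2.** *Assume (3.4). Let $D\subset H$ and $D'\supset D$ be open discs with $D'\not\subset H$. Let $V$ be the component of $H\cap D'$ containing $D$. There is an interior point $\tau_*$ of an edge such that $U(\tau_*)\in D'$, and $U$ maps the adjacent points of $\mathcal T$ near $\tau_*$ into $V$.*

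*Proof.* Suppose that $\partial V\cap D'$ consisted of zeros of $P$. Then $V$ would contain all of $D'$ except finitely many points, and simple connectivity of $H$ would give $D'\subset H$. So there is $u_1\in\partial V\cap D'$ with $P(u_1)\ne0$. Note that $u_1\notin H$.

Parametrize a neighborhood of $u_1$ in $D'$ by complex time on a small disc $\Delta$. Translate $\Delta$ so that this chart agrees with $U$ at a point of $\mathcal T$ whose image lies in $V$. The two maps agree on the corresponding component $\Delta_0$ of $\Delta\cap\mathcal T$, and $U(\Delta_0)\subset V$. Since $u_1\notin H$, we have $\Delta_0\ne\Delta$. Corners are discrete and are not isolated in $\partial\mathcal T$, so $\partial\Delta_0\cap\Delta$ contains an interior point of an edge. ∎

## Appendix B. Proof of Theorem 3.1

### B.1 The equations

The monomial $s_1^{k_1}s_2^{k_2}$ has *harmonic* $k_1-k_2$. Every series can be written as $f=\sum_m s^{[m]}f_m(u)$, where $s^{[m]}=s_1^m$ for $m\ge0$ and $s^{[m]}=s_2^{-m}$ for $m<0$. For a vector we write $f_{jm}$. Let $\Pi$ retain the resonant entries $(j,m)=(1,1)$ and $(2,-1)$. For all other entries with $m\in\mathcal M$, put $\mu_{jm}=im\omega-\lambda_j$.

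Identify $s$ with $(s_1,s_2,0,\dots,0)$. Let $Q(s)$ be the quadratic solution of

$$(\lambda_1s_1\partial_1+\lambda_2s_2\partial_2-\Lambda)Q=G_2(s),$$

with $Q=0$ in the odd class. Set

$$W=s+\delta^{e_2}Q+\delta v,\qquad \mathcal N(v)=\frac{G(W)-\delta^{e_2}G_2(s)}{\delta},\qquad \mathcal G=\Gamma_1s_1\partial_1+\Gamma_2s_2\partial_2 .$$

The normalization of $W$ says that $\Pi v=0$. Since $\mathcal R$ preserves harmonics, (3.1) becomes

$$(s_1\Gamma_1,s_2\Gamma_2,0,\dots,0)=\Pi\mathcal N(v),\qquad (\mathcal R-\Lambda)v=(I-\Pi)\mathcal N(v)-\delta^{e_2}\mathcal GQ. \tag{B.1}$$

In any commutative Banach algebra in which $s$ and $v$ stay bounded,

$$\mathcal N(v)=\mathcal N_0+o(1),\qquad D\mathcal N(v)=O(\delta^{1/2}). \tag{B.2}$$

Here $\mathcal N_0=DG_2(s)\,Q|_{\delta=0}+G_3(s)$ in scaling (I), and $\mathcal N_0=\sum_{k\ge3}G_k(s)$ in scaling (II). The projection $\Pi\mathcal N_0$ defines polynomials $\Gamma^0_1,\Gamma^0_2$, and

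$$P=u(-2+\Gamma_1^0+\Gamma_2^0).$$

If $e_{2l+1}=1$, the coefficient of $u^{l+1}$ in $P$ is the difference of the coefficients of $q_1^{l+1}q_2^l$ and $q_1^lq_2^{l+1}$ in $F_1/\delta$. In scaling (I), a quadratic form in the coefficients of $G_2$ is added. These differences are real for real systems. Completing them to linear coordinates on the real coefficient space defines $p$. Complex values of $p$ give all complex systems with the same $P$.

### B.2 The linear problem

Take $H'$ and $\vartheta'$ from Lemma A.1. Let $\mu=\mu_{jm}$, and let $\pm$ be the sign of $\operatorname{Im}\mu$. By (2.3) and (2.4),

$$\operatorname{Re}(\mu e^{\pm i\vartheta'})=\operatorname{Re}\mu\cos\vartheta'-|\operatorname{Im}\mu|\sin\vartheta'\le-c(1+|m|)$$

for small $\delta$, with $c>0$ independent of $(j,m)$. For bounded holomorphic $h$ on $H'$, define

$$w(u)=-\frac1\delta\int_0^{e^{\pm i\vartheta'}\infty}e^{\mu t/\delta}\,h(\varphi_t(u))\,dt .$$

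Integration by parts gives $\delta Pw'+\mu w=h$. The integral and this equation yield

$$(1+|m|)\sup_{H'}|w|+\sup_{H'}|\delta Pw'|\le C\sup_{H'}|h|, \tag{B.3}$$

with $C$ independent of $\delta,j,m$. Since $\mu-2\delta l\ne0$ for all $l\ge0$, the holomorphic solution is unique and vanishes at $0$ to the same order as $h$.

### B.3 The fixed point

Choose $r^2>\sup_{H'}|u|$. The norm

$$\|f\|=\sum_mr^{|m|}\sup_{H'}|f_m|$$

is a Banach algebra norm. Let $X$ be the space of vectors $v$ that have harmonics in $\mathcal M$, satisfy $\Pi v=0$ and $v=O(|s|^3)$, and have finite norm

$$\|v\|_X=\sum_{j,m}r^{|m|}\Big((1+|m|)\sup_{H'}|v_{jm}|+\sup_{H'}|\delta Pv_{jm}'|\Big).$$

The first equation in (B.1) defines $\Gamma_1,\Gamma_2$ and $A$ as functions of $v$. In the second, write $(\mathcal R-\Lambda)v=Lv+E(v)$, where

$$(Lv)_{jm}=\delta Pv_{jm}'+\mu_{jm}v_{jm},\qquad E(v)_{jm}=\delta|m|(\Gamma_{[m]}-1)v_{jm}+\frac{A-P}{P}\,\delta Pv_{jm}' .$$

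Here $\Gamma_{[m]}$ is $\Gamma_1$ for $m\ge0$ and $\Gamma_2$ for $m<0$.

By (B.3), $L^{-1}$ is bounded from $\|\cdot\|$ to $\|\cdot\|_X$, uniformly in $\delta$. The function $u/P(u)$ is bounded on $H'$. By (B.2), on any fixed ball of $X$, both $(A-P)/P$ and its Lipschitz constant in $v$ are therefore $o(1)$. The same then holds for $E(v)$ and $\delta^{e_2}\mathcal GQ$ in the norm $\|\cdot\|$. Hence

$$v\mapsto L^{-1}\big[(I-\Pi)\mathcal N(v)-\delta^{e_2}\mathcal GQ-E(v)\big]$$

is a contraction of a sufficiently large fixed ball for small $\delta$.

The Taylor series of its fixed point solves (3.1), so it is the SSM series. All estimates are uniform for bounded $p\in\mathbb C^N$. The iterates are holomorphic in $p$, and so is their limit. The stated asymptotics follow from (B.2) and the form of $W$. ∎

## Appendix C. Proof of Theorem 3.2

Fix $u_0\in H$ and put $r_0=\operatorname{dist}(u_0,\partial H)$. Write $D_r$ for the open disc of radius $r$ about $u_0$, and $A=\sum_kA_k(p)(u-u_0)^k$.

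### C.1 Growth of a linear response beyond the basin

**Lemma C.1.** *For every $r'>r_0$ there is a sign $\pm$ with the following property. Let $m\ge0$ and $K>0$, and let $\mu_\delta\to\mu\neq0$ with $\arg\mu=\pm(\pi/2-\vartheta)$. Let $w_\delta$ be the solution, holomorphic at $0$, of*

$$\delta Pw'+\mu_\delta w=u^{m+1}. \tag{C.1}$$

*Then, for all small $\delta$, the germ of $w_\delta$ at $u_0$ has no holomorphic extension to $D_{r'}$ bounded by $\delta^{-K}$.*

*Proof.* The equation is linear and has no singular point in $H\setminus\{0\}$, so $w_\delta$ is holomorphic on $H$. By the argument for (B.3), it is bounded on compact subsets of $H$, uniformly in $\delta$.

Apply Lemma A.2 to $D_{r_0}\subset D_{r'}$. Suppose that it gives a lower edge, and choose the sign $+$. The case of an upper edge is the mirror image. Translate $\tau$ so that the tip of the edge is $0$. Then $\arg(\mu\tau)=-\pi/2$ on the edge.

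Choose $\tau'$ near $\tau_*$ and just across the edge, so that $U(\tau')\in D_{r'}$ and $\operatorname{Re}(\mu\tau')<0$. Choose a small $\tau''$ on the positive imaginary axis. Then $\tau''\in\mathcal T$ and $\operatorname{Re}(\mu\tau'')<0$. Join $\tau'$ to $\tau''$ by going radially to $|\tau|=\delta$, counterclockwise along that circle, and radially out. The functions $U$ and $w_\delta\circ U$ continue from $\mathcal T$ across the edge to this path. Integrating (C.1) gives

$$\Big[e^{\mu_\delta\tau/\delta}\,w_\delta(U(\tau))\Big]_{\tau'}^{\tau''}=\frac1\delta\int_{\tau'}^{\tau''}e^{\mu_\delta\tau/\delta}\,U(\tau)^{m+1}d\tau. \tag{C.2}$$

Suppose that the bounded extension exists along a sequence $\delta\to0$. It equals $w_\delta$ on $V$, so by the identity theorem it gives the value at $\tau'$ in (C.2). The left side of (C.2) is then exponentially small.

On the right side, put $\tau=\delta t$ and $\xi=(m+1)/\ell>0$. The exponential decays on both radial parts. By (A.1) and dominated convergence, $\delta^\xi$ times the right side tends to

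$$c_*^{m+1}\int e^{\mu t}t^{-\xi}\,dt=\frac{2\pi i\,c_*^{m+1}\mu^{\xi-1}}{\Gamma_{\rm Euler}(\xi)}\ne0 .$$

This is Hankel's formula, because $\mu t$ comes from infinity in the left half-plane, passes counterclockwise around $0$, and returns to that half-plane. The right side of (C.2) thus tends to infinity, a contradiction. ∎

### C.2 Complex mechanical systems that attain the bound

**Lemma C.2.** *There is a compact set $\mathcal K\subset\mathbb C^N$ such that, for every $r''>r_0$ and all small $\delta$,*

$$\max_{p\in\mathcal K}|A_k(p)|\ge(r'')^{-k}\qquad\text{for infinitely many }k .$$

*Proof.* Choose $r'\in(r_0,r'')$. Take a pair $(j,m)$ with $|m|=m_*$ that attains (2.4). The conjugate eigenvalue, with harmonic $-m$, also attains it. For one of these two pairs, $\mu=(im\omega-\lambda_j)|_{\delta=0}$ has the argument required by Lemma C.1. We assume $m\ge0$; otherwise we interchange the indices $1$ and $2$ below and replace $m$ by $|m|$.

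*Step 1: the family.* Let $j'$ be the other index of the mode containing $j$. Put $z=q_j$, $\sigma=\delta^{e_{m+2}}$ and $B(u)=2+P(u)/u$. For complex $|\beta_1|,|\beta_2|\le1$, define the components of $G$ by

$$\begin{aligned}
G^{(1)}=-G^{(2)}&=\delta q_1B(q_1q_2)+\beta_2\big(\sigma q_1q_2^mz-\delta c_0\beta_1q_1^2q_2\big),\\
G^{(j)}=-G^{(j')}&=\sigma\big(\beta_1q_1^{m+1}q_2+q_2^mz^2\big),
\end{aligned}$$

and let the others vanish. We take $c_0=1/\mu$ if $m=0$ in scaling (I), and $c_0=0$ otherwise. In the first case the quadratic terms contribute $\beta_1\beta_2u/\mu$ to $\Gamma_1^0$, and the $c_0$ term cancels this contribution.

These systems have the form (2.2) and the averaged polynomial $P$. Their degree is at most $d$ by (2.5), and they are odd when $m$ is odd. Let $\mathcal K$ consist of their parameters, for both conjugate choices of $(j,m)$. This set does not depend on $\delta$ or $r''$.

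*Step 2: reduction to a Riccati equation.* By induction on the degree in (3.1), the series $W_1,W_2,W_j$ contain only harmonics that are at least $1,-1,m$, respectively. Indeed, under this hypothesis $G^{(1)}(W)$ and $G^{(2)}(W)$ contain only harmonics $\ge1$, and $G^{(j)}(W)$ only harmonics $\ge m$.

By the normalization, the lowest harmonics of $W_1$ and $W_2$ are $s_1$ and $s_2$. Write the $m$-th harmonic of $W_j$ as $s_1^mZ(u)$, and put $Y=\sigma u^mZ$. The lowest harmonics in (3.1) give

$$\Gamma_2=0,\qquad \Gamma_1=B+\beta_2(Y/\delta-c_0\beta_1u),\qquad (\mathcal R-\lambda_j)(s_1^mZ)=\sigma s_1^m(\beta_1u+u^mZ^2).$$

Multiply the last equation by $\sigma s_2^m$ and use $\mathcal Rs_2=\lambda_2s_2$. With $\mu_\delta=-\lambda_j-m\lambda_2\to\mu$, we obtain at $\beta_2=0$

$$\delta PY'+\mu_\delta Y=\beta_1\sigma^2u^{m+1}+Y^2,\qquad \partial_{\beta_2}A=\delta^{-1}uY-c_0\beta_1u^2. \tag{C.3}$$

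By Theorem 3.1, these identities continue to a neighborhood of $u_0$.

*Step 3: a singularity.* Keep $\beta_2=0$. We claim that, for small $\delta$, some $|\beta_1|\le1$ gives a $Y$ with no holomorphic extension to $D_{r''}$. Suppose that $Y$ extends for every such $\beta_1$.

For $u\in\overline{D_{r'}}$ and $|t|\le1$, the point $\varphi_{\delta t}(u)$ stays in $D_{r''}$. So $y(t)=Y(\varphi_{\delta t}(u))$ is holomorphic on the unit disc and satisfies $y'=y^2-\mu_\delta y+h(t)$, with $h$ uniformly bounded. Its reciprocal satisfies

$$x'=-1+\mu_\delta x-hx^2 .$$

If $|x(0)|$ is below a fixed threshold, Rouché's theorem gives a zero of $x$ near $t=x(0)$. This would be a pole of $y$. Hence $|Y|\le C$ on $D_{r'}$, uniformly in $\delta$ and $\beta_1$.

The Taylor coefficients of $Y$ at $u_0$ are holomorphic in $\beta_1$, so this bound makes $Y$ jointly holomorphic. At $\beta_1=0$ we have $Y=0$ and $\partial_{\beta_1}Y=\sigma^2w_\delta$. Cauchy's estimate gives an extension of $w_\delta$ to $D_{r'}$ bounded by $C\sigma^{-2}$. This contradicts Lemma C.1 and proves the claim.

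For this $\beta_1$, the function $uY$ has no holomorphic extension to $D_{r''}$ either. Otherwise $Y$ would have a simple pole at $0$, and $Y^2$ would be the only term with a double pole in the first equation of (C.3). By the second equation, $|\partial_{\beta_2}A_k|\ge(r'')^{-k}$ for infinitely many $k$. Cauchy's estimate in $\beta_2$ completes the proof. ∎

### C.3 From complex examples to typical real systems

**Lemma C.3.** *For $R>0$ there is $C_1=C_1(N,R)$ with the following property. If $f$ is holomorphic with $|f|\le1$ on $\{\max_i|p_i|<4R\}$, and $\max_i|p_i^0|\le R$, then*

$$\int_{[-R,R]^N}\log\frac1{|f(p)|}\,dp\le C_1\log\frac1{|f(p^0)|}.$$

*Proof.* First let $N=1$. The function $\phi=\log|f|\le0$ is subharmonic. One third of the circle of radius $R$ about $p^0$ lies in $\{\operatorname{Im}p\ge R/2\}$ or in $\{\operatorname{Im}p\le-R/2\}$. Seen from these points, the harmonic measure of the corresponding half-disc of radius $3R$ has density bounded below on $[-R,R]$. So $\phi\le c\int_{-R}^R\phi$ at these points, with $c>0$. The sub-mean value inequality gives $\phi(p^0)\le\frac c3\int_{-R}^R\phi$. For general $N$, apply this to one variable at a time. ∎

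Choose $R$ so large that $\mathcal P$ and $\mathcal K$ lie in $\{\max_i|p_i|\le R\}$. Fix $r_-<r_0<r_+$ and take $\delta$ small. By Theorem 3.1 and Cauchy's estimate, there is $C_2$ such that

$$f_k(p)=A_k(p)\,r_-^k/C_2$$

satisfies $|f_k|\le1$ on the polydisc of radius $4R$, for all $k$. By Lemmas C.2 and C.3, for infinitely many $k$,

$$\int_{[-R,R]^N}\frac1k\log\frac1{|f_k|}\,dp\le C_1\Big(\log\frac{r_+}{r_-}+\frac{\log C_2}{k}\Big).$$

The Cauchy–Hadamard formula gives

$$0\le\log\frac{r_\delta}{r_-}=\liminf_{k\to\infty}\frac1k\log\frac1{|f_k|}.$$

Fatou's lemma along the subsequence now yields

$$\int_{[-R,R]^N}\log\frac{r_\delta}{r_-}\,dp\le C_1\log\frac{r_+}{r_-}.$$

The constant $C_1$ does not depend on $r_\pm$ or $\delta$. Since $r_\pm$ can be taken arbitrarily close to $r_0$, Theorem 3.2 follows. ∎

**Remark C.4.** By Theorem 3.1, the map $(W_1,W_2)$ is close to the identity. On slightly smaller domains the SSM is therefore a bounded holomorphic graph $q_j=h_j(q_1,q_2)$. In the family above, the $m$-th harmonic of $h_j$ is $q_1^mZ(q_1q_2)$. Step 3 and the argument just given show that Theorem 3.2 also holds with $A$ replaced by $h_{jm}$, for the pair $(j,m)$ selected there, if $r_\delta$ is taken to be the smaller of the radii for the two conjugate choices.

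## Appendix D. Proofs of Theorems 4.1 and 4.2

*Proof of Theorem 4.1.* Theorem 3.2 at $u_0=0$ and (3.2) give the statement on the radius of $a$. Theorem 3.1 gives the lower bound for the radius of $W$. If $W$ converges on a polydisc, then so does

$$\Pi G(W)=\delta(s_1\Gamma_1,s_2\Gamma_2,0,\dots,0).$$

Hence the radius of $W$ is at most that of $a$. Lemma A.1 gives $\rho_c\le\rho_{\min}$, which proves (i). On compact subsets of $H$, the function $A/u$ converges uniformly to the zero-free function $P/u$. With (i), this proves (ii).

Let $\vartheta>0$. Then $\mathcal T$ is bounded on the left, and its closure meets the slits only at tips, where $U\to\infty$. Every nonzero point of $\overline H$ is therefore a value of the nonconstant solution $U$, and so is not a zero of $P$.

Let $[0,u_+)$ be the maximal such interval in $H$. We show that $\rho_c^2<u_+$. If $u_+$ is finite, then $u_+=U(\tau_+)$ for a real point $\tau_+\in\partial\mathcal T$ that is not a tip. Since $\mathcal T$ is symmetric about the real axis, $\tau_+$ is a corner with interior angle $2\vartheta<\pi$. The map $\Psi$ is conformal, so $H$ has the same angle at $u_+$. No disc contained in $H$ can touch such a corner.

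Choose $u'\in(\rho_c^2,u_+)$. Typically the radius of $A$ is less than $u'$, while $A<0$ on $(0,u']$ for small $\delta$. This proves (iii). ∎

*Proof of Theorem 4.2.* In scaling (I), $P=-2u+2\alpha u^2$ with $\alpha=\lim_{\delta\to0}\operatorname{Re}\gamma_1$. This is nonzero for almost all coefficients. Solutions of (3.3) satisfy

$$1/u(\tau)-\alpha=(1/u(0)-\alpha)\,e^{2\tau}.$$

Consequently,

$$\mathbb C\setminus H=\Big\{\frac1\alpha\Big\}\cup\Big\{\frac1{\alpha(1-e^{-t})}:t\in S_\vartheta\setminus\{0\}\Big\}.$$

By the maximum principle, the supremum of $|1-e^{-t}|$ over $S_\vartheta$ equals its supremum over the boundary rays. Hence $\rho_c=\kappa(\vartheta)/\sqrt{|\alpha|}$. Apply Theorem 4.1(i) for each $\alpha\ne0$ and undo the scaling. Fubini's theorem and dominated convergence give the statement for all coefficients together.

For $\vartheta=0$ the supremum equals $1$. For $\vartheta>0$ it lies in $[1+e^{-\pi\cot\vartheta},2)$, which gives the properties of $\kappa$. ∎

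## Appendix E. Proof of Theorem 4.3

*The truncated series.* Consider (B.1) modulo terms of degree above $2M+1$, with the algebra norm $\sum|f_{k_1k_2}|r^{k_1+k_2}$. Write

$$\mathcal R-\Lambda=L_0+\delta(\mathcal G-s_1\partial_1-s_2\partial_2),\qquad (L_0v)_{jm}=\mu_{jm}v_{jm}.$$

We have $|\mu_{jm}|^{-1}\le C/(1+|m|)$, and each operator $s_i\partial_i$ has norm at most $2M+1$. For $\delta(2M+1)\le c$ with $c$ small, (B.2) again gives a contraction on a fixed ball. Its fixed point $v_M$ is the Taylor polynomial of $v$. Uniformly in $M$,

$$\Gamma_{j,M}=\Gamma_j^0+o(1),\qquad L_0v_M=(I-\Pi)\mathcal N_0+O(c)+o(1). \tag{E.1}$$

This proves (i).

Substitute the truncated series into the full equation (3.1). The residual has norm $O(\delta)$ and contains no terms of degree $\le2M+1$. On the circle $s_{1,2}=\rho_Me^{\pm i\theta}$, the sum of the moduli of its Fourier coefficients is therefore at most

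$$C\delta\,(2\rho_0/r)^{2M}. \tag{E.2}$$

*The periodic responses.* Consider a periodic response whose component $q_1$ has a nonzero first Fourier coefficient. It has a unique representation

$$q=s+\delta^{e_2}Q(s)+\delta v(\theta),\qquad s_{1,2}=\rho e^{\pm i\theta},\qquad\theta=\Omega t+\psi,\qquad\Omega=\omega+\delta\nu,$$

in which $\rho>0$ and $v$ has no resonant Fourier coefficients. Equation (2.1) becomes

$$\Phi_\delta(\rho,\nu,v)=(\varepsilon/\delta)\,\tilde f\cos(\theta-\psi), \tag{E.3}$$

where $\tilde f$ is the modal forcing vector and

$$\Phi_\delta=\big((1+i\nu)s_1,(1-i\nu)s_2,0,\dots,0\big)+(\Omega\partial_\theta-\Lambda)v-\mathcal N(v)+\delta^{e_2}(2+\nu\partial_\theta)Q .$$

We use the norm $\sum(1+|m|)|v_m|$ for $v$ and the norm $\sum|f_m|$ in the target, and restrict to functions that represent real motions. Then $\Phi_\delta\to\Phi_0$ in $C^1$ on bounded sets. The equation $\Phi_0=0$ reads

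$$1+i\nu=\Gamma_1^0(\rho^2),\qquad(\omega\partial_\theta-\Lambda|_{\delta=0})v=(I-\Pi)\mathcal N_0 .$$

It has a solution with $\rho=\rho_0$. The derivative there is block triangular, and it is invertible by the hypotheses of the theorem. For small $\delta$, the map $\Phi_\delta$ is thus uniformly bi-Lipschitz on a fixed neighborhood $\mathcal U$ of that solution, and its image contains a fixed ball about $0$. Its zero is the unforced periodic orbit.

Put $\nu_M=(b_M(\rho_M)-\omega)/\delta$, and restrict $v_M$ to the circle of radius $\rho_M$. By (E.1), the point $(\rho_M,\nu_M,v_M)$ lies in $\mathcal U$ if $c$ is small. Since $a_M(\rho_M)=0$, the truncated operator $\mathcal R$ equals $b_M(\rho_M)\partial_\theta$ on that circle. So $\delta\Phi_\delta$ at this point is the residual bounded in (E.2). The bi-Lipschitz estimate gives (ii).

Finally, let $0<\varepsilon\le c\delta$, decreasing $c$ if necessary. For every phase $\psi$, equation (E.3) has exactly one solution in $\mathcal U$, at distance $O(\varepsilon/\delta)$ from the unforced one. These solutions form a closed curve. They exhaust the responses in the open set defined by $(\rho,\nu,v)\in\mathcal U$, so the curve is a compact connected component of the response set. This proves (iii). ∎
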